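\documentclass[10pt,reqno]{amsart}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=(\roman*),leftmargin=2.15em,itemsep=0.15em,topsep=0.35em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\caplog}{\operatorname{cap}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Sharp Growth Conditions for Exceptional Sets]
{Sharp Growth Conditions for Exceptional Sets in Gross's Star Theorem}
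\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Gross's star theorem of 1918, the directions in which a local inverse of
a meromorphic function in the plane cannot be continued indefinitely form a
null set. In 2026, Nadi answered a question of Nagasaka by showing that this
set can have positive logarithmic capacity, and even positive
$s$-dimensional Hausdorff measure for any given $s<1$. We determine exactly
how fast the function must grow for this to happen. For nondecreasing
$\rho$, positive capacity occurs among the entire functions with
$\log M(r,f)\leq r^{\rho(r)}$ if and only if
$\int^\infty(\rho(r)\,r\log r)^{-1}\dd r$ converges, and positive
$s$-dimensional measure occurs if and only if
$\int^\infty\rho(r)^{-(1-s)/s}r^{-1}\dd r$ converges. We also prove
necessary and sufficient conditions for general Hausdorff measures and for
meromorphic functions.
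\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Throughout, $\D$ is the unit disc, $\T$ is the unit circle, and $\Chat$ is
the Riemann sphere. The maximum modulus and the Nevanlinna characteristic
are denoted by $M(r,f)$ and $T(r,f)$. An inverse germ of a function $f$
meromorphic in $\C$ is a holomorphic germ $\phi$ at a point $w_0\in\C$ with
$f(\phi(w))=w$. A direction $e^{i\theta}$ is exceptional if the continuation
of $\phi$ along
\[
 w=w_0+te^{i\theta},\qquad t\geq0,
\]
breaks down at a finite value of $t$. Gross's star theorem \cite{Gross} says
that the set $E(f,\phi)\subset\T$ of exceptional directions has length zero.

Whether more can be said was a long-standing question. Hayman asked about
Hausdorff measures of dimension less than one
\cite[Section~1, Remark~3]{Ohtsuka}, Nagasaka asked in 1977 whether the
logarithmic capacity $\caplog E(f,\phi)$ always vanishes, and a general form
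of the question is due to Eremenko \cite[Problem~1.32]{HaymanLingham}. We
refer to \cite[Section~1]{Nadi} for the history. Nadi
\cite[Theorem~1.1]{Nadi} recently constructed, for each $0<s<1$, an entire
function and an inverse germ whose exceptional set has positive capacity and
positive $s$-dimensional Hausdorff measure. His proof uses Arakelian's
theorem and gives no upper bound for the growth. He notes that the lower
order of his function is infinite, by the Denjoy--Carleman--Ahlfors theorem.

For asymptotic values, infinite order is the only obstruction. Hinkkanen and
Miles \cite{HinkkanenMiles} showed that, however slowly $\rho(r)$ increases
to infinity, there is an entire function with
$\log\log M(r,f)\leq\rho(r)\log r$ for which every value is asymptotic.
Eremenko \cite{Eremenko1978} had proved the same for meromorphic functions
with $T(r,f)=O(\rho(r)\log^2r)$; see also Cant\'on, Drasin, and Granados
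\cite{CDG}. This suggests the following problem.

\medskip
\noindent\textbf{The growth problem.}
Under which restrictions on the growth of an entire or meromorphic function
$f$ must $E(f,\phi)$ have zero capacity, or zero Hausdorff measure for a
given gauge?
\medskip

We solve this problem for both classes of functions. By a gauge, we mean a
homeomorphism $h$ of $[0,\infty)$ such that $h(t)/t$ is nonincreasing, and
constant for $t\geq1$. The last requirement is only a normalization, since
the Hausdorff measure $\mathcal H^h$ depends on $h$ near zero. For
$h(t)=t^s$ on $[0,1]$, we write $\mathcal H^s$. In both theorems, $h$ is an
arbitrary gauge and $\rho$ is an arbitrary positive nondecreasing function
on $[1,\infty)$.

\begin{theorem}\label{thm:entire}
Consider the transcendental entire functions $f$ that satisfy
\[
 \log\log M(r,f)\leq\rho(r)\log r\qquad\hbox{for all large }r.
\]
\begin{enumerate}
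\item One of them has an inverse germ $\phi$ with $\caplog E(f,\phi)>0$ if
and only if
\[
 \int^\infty\frac{\dd r}{\rho(r)\,r\log r}<+\infty.
\]
\item One of them has an inverse germ $\phi$ with
$\mathcal H^h(E(f,\phi))>0$ if and only if, for some $c>0$,
\[
 \int^\infty\rho(r)\,h^{-1}\Bigl(\frac c{\rho(r)}\Bigr)\frac{\dd r}r<+\infty.
\]
\end{enumerate}
More precisely, when the integral converges, one can take $w_0=0$ and find a
compact set $K\subset\T$ with $\caplog K>0$, respectively
$\mathcal H^h(K)>0$, such that for every $e^{i\theta}\in K$ the germ
continues along $[0,e^{i\theta})$ and $\phi(te^{i\theta})\to\infty$ as
$t\to1^-$.
\end{theorem}

\begin{theorem}\label{thm:meromorphic}
Theorem~\ref{thm:entire} remains true for the transcendental meromorphic
functions that satisfy
\[
 T(r,f)\leq(\rho(r)\log r)^2\qquad\hbox{for all large }r,
\]
if the integrals in \textup{(i)} and \textup{(ii)} are replaced by
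\[
 \int^\infty\frac{\sqrt{\log\log r}}{\rho(r)\,r\log r}\dd r
 \quad\hbox{and}\quad
 \int^\infty\rho(r)\,\widetilde h^{-1}\Bigl(\frac c{\rho(r)}\Bigr)\frac{\dd r}r,
 \qquad\hbox{where}\quad
 \frac1{\widetilde h(t)}=\int_0^\infty\frac{\dd u}{\sqrt{\pi u}\,h(te^u)}.
\]
\end{theorem}

In particular, Nagasaka's question has an affirmative answer for entire
functions and for meromorphic functions that satisfy, respectively,
\[
 \log\log M(r,f)=O(\log r\,\log\log r),
 \qquad
 T(r,f)=O\bigl((\log r)^2(\log\log r)^3\bigr).
\]
In neither case can the exponent of $\log\log r$ be increased. For
$h(t)=t^s$ with $0<s<1$, the gauges $h$ and $\widetilde h$ are comparable,
and the condition in (ii) is, in both theorems,
\begin{equation}\label{eq:power-test}
 \int^\infty\rho(r)^{-(1-s)/s}\,\frac{\dd r}r<+\infty.
\end{equation}
This gives Nadi's theorem with the best possible growth.

We prove the necessity of the conditions in a stronger form, with $\rho$
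replaced by the largest nondecreasing minorant of $\log\log M(r,f)/\log r$,
or of $\sqrt{T(r,f)}/\log r$. Hence the monotonicity of $\rho$ is no
restriction: for an irregular majorant, one tests its largest nondecreasing
minorant. Also, \eqref{eq:power-test} forces
$\rho(r)\geq(\log r)^{s/(1-s)}$ for large $r$. The Hausdorff dimension
therefore satisfies
\begin{align*}
 \dim E(f,\phi)&\leq1-\frac1p
 &&\hbox{if $f$ is entire and }\
 p=\liminf_{r\to\infty}\frac{\log\log\log M(r,f)}{\log\log r}\in(1,\infty),\\
 \dim E(f,\phi)&\leq1-\frac2p
 &&\hbox{if $f$ is meromorphic and }\
 p=\liminf_{r\to\infty}\frac{\log T(r,f)}{\log\log r}\in(2,\infty).
\end{align*}
Both bounds are attained for every such $p$, as the choice
$\rho(r)=(\log r\,(\log\log r)^2)^{s/(1-s)}$ for large $r$ shows.

The lower bounds for the growth use the length--area method, as in Gross's
theorem and in Ahlfors's proof of the Denjoy conjecture, together with a
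quantitative form of Lindel\"of's theorem. The examples are obtained by
quasiconformal surgery. Their cell structure is in the spirit of Bishop's
folding \cite{Bishop}, although we do not use his theorem.

Section~\ref{sec:gauges} contains the facts about gauges and subsets of the
circle that we need, and Section~\ref{sec:lower} contains the lower bounds.
Section~\ref{sec:extension} solves an extension problem in a half-strip. In
Section~\ref{sec:construction}, one such half-strip is inserted for each
complementary arc of a compact set. The theorems are deduced in
Section~\ref{sec:proofs}.

\section{Gauges and Cantor sets}\label{sec:gauges}

We prove the two theorems together. Define a growth function $\Psi$, an
exponent $\gamma$, and a probability measure $\sigma$ on $[0,\infty)$ by
\begin{align*}
 \Psi(r,f)&=\log\log M(r,f), & \gamma&=0, &
 \sigma&=\hbox{unit mass at }0 &&\hbox{in the entire case},\\
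 \Psi(r,f)&=\sqrt{T(r,f)}, & \gamma&=\tfrac12, &
 \dd\sigma&=(\pi u)^{-1/2}e^{-u}\dd u &&\hbox{in the meromorphic case}.
\end{align*}
The letters $c$ and $C$ stand for positive constants, and $A\asymp B$ means
$cB\leq A\leq CB$. Distances on $\T$ are measured by arc length. Put
\[
 \omega(x)=\int\min\{x,e^u\}\dd\sigma(u),
 \qquad
 \frac1{H(t)}=\int\frac{e^u}{h(te^u)}\dd\sigma(u).
\]
Thus $H=h$ in the entire case and $H=\widetilde h$ in the meromorphic case.
Since $t/h(t)$ is bounded and nondecreasing, $H$ is a gauge and $H\leq h$.
The function $\omega$ is nondecreasing, and $\omega(x)=x$ for $x\leq1$.
Splitting the integrals at $u=\log x$, $u=\log(1/t)$, and
$u=\frac12\log(1/t)$, respectively, gives
\begin{gather}
 \omega(x)\asymp(\log ex)^\gamma\qquad(x\geq1),\label{eq:omega}\\
 c\,h(t)\leq\Bigl(\log\frac1t\Bigr)^{\gamma}H(t)\leq C\,h(\sqrt t)
 \qquad(0<t\leq\tfrac12).\label{eq:H}
\end{gather}

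For $c>0$, let $L_c(y)=yH^{-1}(c/y)$. This equals $ct/H(t)$ at
$t=H^{-1}(c/y)$, so $L_c$ is positive and nonincreasing. The conditions in
parts (i) and (ii) of the theorems now read
\begin{gather}
 \int^\infty\frac{(\log\log r)^\gamma}{\rho(r)\,r\log r}\dd r<+\infty,
 \label{eq:capacity-test}\\
 \int^\infty L_c(\rho(r))\frac{\dd r}r<+\infty\quad\hbox{for some }c>0.
 \label{eq:gauge-test}
\end{gather}
We call $h$ a Dini gauge if $\int_0^1h(t)t^{-1}\dd t<+\infty$.

\begin{lemma}\label{lem:dini}
A positive nondecreasing function $\rho$ satisfies \eqref{eq:capacity-test}
if and only if it satisfies \eqref{eq:gauge-test} for some Dini gauge.
\end{lemma}

\begin{proof}
Put $\rho_k=\rho(\exp2^k)$ for $k\geq1$. By monotonicity, the two conditions
are equivalent to the convergence of $\sum k^\gamma/\rho_k$ and of
$\sum2^kL_c(\rho_k)$.

Suppose that the second series converges for a Dini gauge. Then
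$\rho_k\to\infty$ and $H^{-1}(c/\rho_k)\leq2^{-k}$ for large $k$. By
\eqref{eq:H}, $k^\gamma/\rho_k\leq Ch(2^{-k/2})$, and the first series
converges.

Suppose that the first series converges. Replacing $\rho_k$ by
$\min\{\rho_k,k^2\}$ preserves this and does not decrease $L_c(\rho_k)$, so
we may assume that $\rho_k\leq k^2$. Set
\[
 b_n=\frac{2^{(n+1)\gamma}}{\rho_{2^n}},\qquad t_n=4^{-2^{n+1}},\qquad
 h(t)=t+\sum_{n\geq0}b_n\min\{1,t/t_n\}\quad(0\leq t\leq1).
\]
Cauchy's condensation argument gives $\sum2^nb_n<+\infty$, so the concave
function $h$ defines a Dini gauge. If $2^n\leq k<2^{n+1}$, then
\eqref{eq:H} gives $H(4^{-k})\geq ck^{-\gamma}b_n\geq c/\rho_k$. Hence
$L_c(\rho_k)\leq k^24^{-k}$, and the second series converges.
\end{proof}

Let $K\subset\T$ be a nonempty compact set of length zero. The components
$J$ of $\T\setminus K$ are called its gaps. Define
\begin{equation}\label{eq:Omega}
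 N_K(t)=\sum_J\min\Bigl\{\frac{|J|}t,1\Bigr\},
 \qquad
 \Omega_K(t)=\sum_J\omega\Bigl(\frac{|J|}t\Bigr)
 =\int e^uN_K(te^u)\dd\sigma(u).
\end{equation}
Both functions are nonincreasing, and $tN_K(t)$ is the length of the
$t/2$-neighborhood of $K$.

\begin{lemma}\label{lem:net}
Let $\mu$ be a probability measure on $\T$ such that
\begin{equation}\label{eq:correlation}
 (\mu\times\mu)\{(\zeta,\zeta'):\dist(\zeta,\zeta')\leq t\}\leq C_0h(t)
 \qquad(t>0).
\end{equation}
There is $c_0>0$ with the following property. If $\mu(A)\geq1/2$,
$0<\delta\leq1$, and $S$ is a maximal subset of $A$ with mutual distances at
least $\delta$, then $\Omega_S(\delta)\geq c_0/H(\delta)$.
\end{lemma}

\begin{proof}
Let $\delta\leq t\leq2\pi$, and let $S'$ be a maximal subset of $S$ with
mutual distances at least $t$. The open arcs of length $t$ centred at the
points of $S'$ are disjoint, so $S'$ has at most $N_S(t)$ points. Every
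point of $A$ is within $2t$ of $S'$. Thus $A$ splits into at most $4N_S(t)$
measurable sets of diameter at most $t$, and the Cauchy--Schwarz inequality
gives
\[
 \tfrac14\leq\mu(A)^2\leq4N_S(t)\,C_0h(t).
\]
For $t\geq2\pi$, we have $N_S(t)h(t)=2\pi h(1)$. Hence
$N_S(t)\geq c_0/h(t)$ for all $t\geq\delta$, and \eqref{eq:Omega} completes
the proof.
\end{proof}

\begin{lemma}\label{lem:cantor}
Suppose that $t/h(t)\to0$ as $t\to0$, and let $\eps>0$. There is a compact
set $K\subset\T$ of length zero, with gaps of length at most one, such that
$\mathcal H^h(K)>0$ and
\[
 \Omega_K(t)\leq\frac\eps{H(t)}\qquad\hbox{for all small }t.
\]
If $h$ is a Dini gauge, then also $\caplog K>0$.
\end{lemma}

\begin{proof}
Put $\ell_n=h^{-1}(2^{-n})$. Then $\ell_{n+1}\leq\ell_n/2$ and
$2^n\ell_n\to0$. Choose $m$ with $\ell_m<1$ and $2^{4-m}\leq\eps$. Start
from a closed arc of length $\ell_m$, and repeatedly replace each arc of
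length $\ell_n$ by the two arcs of length $\ell_{n+1}$ at its ends. The
limit set $K'$ has length zero. It carries a probability measure $\mu$ that
gives mass $2^{m-n}$ to each of the $2^{n-m}$ arcs of length $\ell_n$.

Let $n\geq m$ and $\ell_{n+1}\leq t\leq\ell_n$. An arc $I$ of length $t$
meets at most three of the arcs of length $\ell_n$, so
$\mu(I)\leq6\cdot2^mh(t)$. Therefore $\mathcal H^h(K')>0$, and $\mu$ has
finite logarithmic energy if $h$ is a Dini gauge. Moreover,
$N_{K'}(t)\leq2^{n+2-m}\leq2^{2-m}/h(t)$.

Let $K$ be the union of $K'$ and the seventh roots of unity. Then
$N_K\leq N_{K'}+7$, so $N_K(t)\leq2^{3-m}/h(t)$ on some interval $(0,t_0]$.
For $t>t_0$, we use $N_K(t)\leq2\pi/t$. Since
$\sigma((u,\infty))\leq e^{-u}$, formula \eqref{eq:Omega} gives
$\Omega_K(t)\leq2^{3-m}/H(t)+2\pi/t_0$ for $t\leq t_0$. This is at most
$\eps/H(t)$ when $t$ is small.
\end{proof}

\section{Lower bounds for the growth}\label{sec:lower}

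The first lemma concerns a function that maps the long sides of a rectangle
to two short paths that are well separated. Such a function has to take
large values.

\begin{lemma}\label{lem:rectangle}
Let $m\geq1$, $d\geq1/m$, $g>0$, and $B\geq2$. Let $F$ be meromorphic in
$\Pi=(0,m)\times(0,1)$ and continuous as a map $\overline\Pi\to\Chat$.
Suppose that its restrictions to the horizontal sides are paths in
$\overline\D$, each of length at most $d$, at distance at least $g$ from
each other. Let $\nu$ be the mean, over $\alpha\in[0,2\pi]$, of the counting
measures of the solutions of $F=Be^{i\alpha}$ in $\Pi$. Then
\begin{equation}\label{eq:rectangle}
 \log\frac{gm}d\leq C_1\Bigl(1+e^{-\pi m/4}\log B+\frac{\nu(\Pi)}m\Bigr),
\end{equation}
where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $\eps=24d/m\geq m^{-2}$. We may assume that $g>\eps$ and
$\nu(\Pi)<+\infty$. The lengths of the two paths define a measure on $[0,m]$
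of mass at most $2d$. By the Hardy--Littlewood inequality, its uncentred
maximal function exceeds $\eps$ on a set of length at most $6d/\eps=m/4$.
Hence there is a set $\Xi\subset[m/4,3m/4]$ of length at least $m/4$ such
that
\[
 |F(\xi')-F(\xi)|\leq\eps|\xi'-\xi|,\qquad
 |F(\xi'+i)-F(\xi+i)|\leq\eps|\xi'-\xi|
 \qquad(\xi\in\Xi,\ 0\leq\xi'\leq m).
\]

Fix $\xi\in\Xi$. Put $w_1=F(\xi)$, $w_2=F(\xi+i)$, and
$D=|w_1-w_2|\in[g,2]$, and define
\[
 V=\log\frac{|F-w_1||F-w_2|}{\eps D}-2\log^+\frac{|F|}B.
\]
Then $V\leq2\log(2Bm^2)$ everywhere. At a point of a horizontal side with
abscissa $\xi'$, we have $V\leq2\log(1+|\xi'-\xi|)$. The segment
$[\xi,\xi+i]$ contains a point $\zeta_0$ with $|F(\zeta_0)-w_1|=D/2$. There
$|F|\leq2$ and $|F-w_2|\geq D/2$, so $V(\zeta_0)\geq\log(g/(4\eps))$.

Let $P$ be the Green potential of $\nu$ in $\Pi$. The function
$\log^+(|w|/B)$ is the mean of $\log|w/B-e^{i\alpha}|$, and the poles of $F$
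cancel in $V$. Thus $V-2P$ is subharmonic. Seen from $\zeta_0$, the part of
$\partial\Pi$ where $|\re\zeta-\xi|\geq s$ has harmonic measure at most
$Ce^{-\pi s}$. The maximum principle therefore gives
\[
 \log\frac g{4\eps}\leq C+Ce^{-\pi m/4}\log B+2P(\zeta_0).
\]
The Green function of $\Pi$ is at most that of the strip $0<\im\zeta<1$.
Mapping the strip onto a half-plane by $e^{\pi\zeta}$, we obtain
\[
 P(\zeta_0)\leq\int_\Pi\log\coth\frac{\pi|\xi-\re\zeta|}2\dd\nu(\zeta).
\]
The kernel is an integrable function of $\xi\in\mathbb R$. Averaging the
last two inequalities over $\xi\in\Xi$ proves \eqref{eq:rectangle}.
\end{proof}

For a transcendental function $f$ and large $r$, put
\[
 \rho_f(r)=\inf_{u\geq r}\frac{\Psi(u,f)}{\log u}.
\]

Let $\phi$ be an inverse germ of $f$, and let $R(\theta)\in(0,\infty]$ be
the distance to which it continues in the direction $e^{i\theta}$. The
function $R$ is lower semicontinuous, so $E(f,\phi)=\{R<\infty\}$ is an
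$F_\sigma$ set. The continuation of $\phi$ is univalent in the star
$\{w_0+te^{i\theta}:0\leq t<R(\theta)\}$. If $R(\theta)$ is finite, then
$\phi(w_0+te^{i\theta})$ tends either to a critical point of $f$ or to
infinity as $t\to R(\theta)$; see \cite[Section~1]{Eremenko2021}. The first
alternative occurs for at most countably many directions.

\begin{proposition}\label{prop:lower}
If $E(f,\phi)$ carries a probability measure $\mu$ that satisfies
\eqref{eq:correlation}, then $\rho_f(r)\to\infty$ and $\rho_f$ satisfies
\eqref{eq:gauge-test}.
\end{proposition}

\begin{proof}
An affine change in the range multiplies $\Psi$ by $1+o(1)$, and a bounded
factor in $\rho_f$ is absorbed by the constant $c$ in \eqref{eq:gauge-test}.
The measure $\mu$ has no atoms. After restricting and renormalizing it, we
may therefore assume that $w_0=0$ and that $\mu$ is carried by a Borel set
$A$ of directions for which $R(\theta)\leq1$ and
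$\phi(te^{i\theta})\to\infty$ as $t\to R(\theta)$. Fix $0<a<\min R$. Choose
$0<\delta_0<1$ so that every arc of length $3\delta_0$ has measure less than
$1/2$. Below, $k$ is large, and the constants do not depend on $k$ or
$\delta$.

For $e^{i\theta}\in A$, let $t_k(\theta)\in(a,1)$ be the least $t$ with
$|\phi(te^{i\theta})|=\exp2^k$. These functions are lower semicontinuous on
$A$ and increase with $k$. Put
\begin{equation}\label{eq:dk}
 d_k=2\int(t_{k+1}-t_k)\dd\mu+2\pi\,2^{-k},
 \qquad\hbox{so that}\qquad\sum_kd_k<+\infty.
\end{equation}
The set $A_k=\{t_{k+1}-t_k\leq d_k\}$ has measure at least $1/2$.

Write $X=2^k$, and let $0<\delta\leq\delta_0$. Let $S$ be a maximal subset
of $A_k$ with mutual distances at least $\delta$. It is not contained in an
arc of length $\delta_0$. Hence it has $n\geq2$ gaps, and their lengths
satisfy $\delta\leq g_j\leq2\pi-\delta_0$. Put
\[
 \omega_j=\omega(g_j/\delta),\qquad\Omega=\sum_j\omega_j=\Omega_S(\delta).
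\]
We claim that there are constants $C_2$ and $C_3$ such that
\begin{equation}\label{eq:dichotomy}
 X\delta\Omega\geq C_2d_k
 \quad\Longrightarrow\quad
 X\Omega\leq C_3\Psi(e^{4X},f).
\end{equation}

The arcs $\phi([0,t_{k+1}(\theta)]e^{i\theta})$, $e^{i\theta}\in S$, meet
only at $\phi(0)$. They therefore reach the circle $|z|=e^{2X}$ in the
cyclic order of $S$. Take the part of each arc after its last visit to
$|z|=e^X$. These subarcs divide the annulus $e^X<|z|<e^{2X}$ into
quadrilaterals $Q_1,\ldots,Q_n$, one for each gap. The function $f$ maps the
two subarcs that bound $Q_j$ homeomorphically onto radial segments in
$a\leq|w|\leq1$. These segments have length at most $d_k$ and are at least
$cg_j$ apart.

Map $Q_j$ conformally onto $(0,m_j)\times(0,1)$ so that the two subarcs
become the horizontal sides. In the metric $|\mathrm dz|/|z|$, the annulus
has width $X$ and area $2\pi X$. The extremal distance $m_j$ between the
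circular sides of $Q_j$ is at least $X^2$ divided by the area of $Q_j$.
Hence
\begin{equation}\label{eq:moduli}
 \sum_j\frac1{m_j}\leq\frac{2\pi}X.
\end{equation}
In particular, $m_j\geq1$ and $d_k\geq1/m_j$. Call $j$ good if
$m_j\geq X\Omega/(4\pi\omega_j)$. By \eqref{eq:moduli}, the remaining
indices contribute at most $\Omega/2$ to $\sum\omega_j$, so
\begin{equation}\label{eq:good}
 \sum_{j\ \mathrm{good}}\omega_j\geq\frac\Omega2.
\end{equation}

Assume that $X\delta\Omega\geq C_2d_k$. For good $j$, formula
\eqref{eq:omega} gives
\[
 \frac{g_jm_j}{d_k}\geq\frac{C_2\,g_j}{4\pi\delta\omega_j}
 \geq cC_2\sqrt{g_j/\delta}.
\]
Let $\nu_j(B)$ be the mean number of solutions of $f=Be^{i\alpha}$ in $Q_j$.
If $C_2$ is large enough, Lemma~\ref{lem:rectangle} shows that
\begin{equation}\label{eq:good-estimate}
 e^{-\pi m_j/4}\log B+\frac{\nu_j(B)}{m_j}\geq1+c\log\frac{g_j}\delta
 \qquad(j\hbox{ good},\ B\geq2).
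\end{equation}

In the entire case, take $B=M(e^{4X},f)$ and any good $j$. Then $\nu_j(B)=0$
and $\omega_j=1$, so $\log\log B\geq\pi m_j/4\geq X\Omega/16$.

In the meromorphic case, take $B=2$. By \eqref{eq:good-estimate} and
\eqref{eq:omega}, we have $\nu_j(2)\geq cm_j\omega_j^2\geq cX\Omega\omega_j$
for good $j$. By \eqref{eq:good}, the mean number of solutions of
$f=2e^{i\alpha}$ in $|z|<e^{2X}$ is at least $cX\Omega^2$. We now use
Cartan's identity \cite[Chapter~1]{Hayman} for the integrated counting
functions,
\begin{equation}\label{eq:cartan}
 T(r,f)=\frac1{2\pi}\int_0^{2\pi}N(r,2e^{i\alpha},f)\dd\alpha+O(1).
\end{equation}
It gives $T(e^{4X},f)\geq cX^2\Omega^2$. This proves \eqref{eq:dichotomy} in
both cases.

Let $c_0$ be as in Lemma~\ref{lem:net}, fix
$0<c_1<\min\{H(\delta_0),c_0/C_3\}$, and choose
\[
 y_k=1+\frac{\Psi(e^{4X},f)}X,\qquad\delta=H^{-1}(c_1/y_k).
\]
Then $\Omega\geq c_0y_k/c_1>C_3y_k$, so the conclusion of
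\eqref{eq:dichotomy} fails. Thus $X\delta\Omega<C_2d_k$, and consequently
\[
 L_{c_1}(y_k)=y_k\delta\leq C2^{-k}d_k.
\]
In particular, $y_k\to\infty$. If $j$ is large and
$2^{j+2}\leq\log u\leq2^{j+3}$, then
$\Psi(u,f)/\log u\geq(y_j-1)/8\geq y_j/9$. For $\log r\geq2^{k+2}$, it
follows that $9\rho_f(r)\geq\min_{j\geq k}y_j$ and
\[
 L_{c_1/9}(\rho_f(r))=\tfrac19L_{c_1}(9\rho_f(r))
 \leq C\sum_{j\geq k}2^{-j}d_j.
\]
Integrate this with respect to $\dd r/r$ over
$2^{k+2}\leq\log r\leq2^{k+3}$ and sum over $k$. The result is at most
$C\sum d_j$, which is finite by \eqref{eq:dk}.
\end{proof}

\section{Extension to a half-strip}\label{sec:extension}

In this section and the next, all constants denoted by $c$ and $C$ or
implied by $\asymp$ are absolute. We call a map $F$ into $\Chat$ admissible
if it is locally Lipschitz in the spherical metric and
$|F_{\bar z}|\leq k_0|F_z|$ almost everywhere, for some absolute constant
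$k_0<1$. Let
\[
 \Sigma=\{\xi+i\eta:\xi\geq0,\ 0\leq\eta\leq1\}.
\]

\begin{proposition}\label{prop:extension}
Let $\tau$ be a bounded $C^1$ function on $[0,\infty)$ with $\tau(0)=0$ and
$\tau'(0)=1$. Suppose that $\tau'$ is positive and nonincreasing and that
$\log\tau'$ is $2\pi$-Lipschitz. Put $Q=[0,\tau(\infty)]\times[0,1]$. In
each of the two cases there is an admissible map $F\colon\Sigma\to\Chat$
with the following properties.
\begin{enumerate}
\item On $\partial\Sigma$, we have $F(\xi+i\eta)=\tau(\xi)+i\eta$. Near each
point of $\partial\Sigma$, the map $F$ is injective and sends interior
points of $\Sigma$ to interior points of $Q$.
\item In the entire case, $F$ is finite and
$\dist(F(\xi+i\eta),Q)\leq C\exp(e^\xi)$.
\item In the meromorphic case, $F$ takes each value outside $Q$ at most
$1+\int_0^\xi\log(e/\tau')$ times in $[0,\xi]\times[0,1]$, counted with
multiplicity.
\end{enumerate}
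\end{proposition}

We shall cut $\Sigma$ into cells and use an explicit map on each cell. To
match neighboring cells, we precompose with a self-map of
$[0,l]\times[0,1]$, where $l\leq\infty$, of the form
\begin{equation}\label{eq:adjustment}
 \chi(X+iY)=(1-Y)\chi_0(X)+Y\chi_1(X)+i\chi_*(Y).
\end{equation}
Here $\chi_0$, $\chi_1$, and $\chi_*$ are increasing $C$-bi-Lipschitz maps
of the respective intervals onto themselves, and $|\chi_j(X)-X|\leq C$ for
$j=0,1$. The derivative of $\chi$ is triangular and bounded, and its
diagonal is bounded below. Hence $\chi$ is bi-Lipschitz with an absolute
constant.

The maps $\chi_0$ and $\chi_1$ will have the form $q_1^{-1}\circ q_2$, where
$q_1$ and $q_2$ have the same domain and range, vanish at zero, and satisfy
\begin{equation}\label{eq:side-maps}
 q_1'(X)\asymp q_2'(X)\asymp e^X.
\end{equation}
Then $1+q_j(X)\asymp e^X$. So $q_1^{-1}\circ q_2$ moves points by a bounded
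amount, and its derivative is comparable to one, as required.

The basic cell map is
\[
 \Phi(X+iY)=\frac1{2\pi}\Bigl(Z+\frac12\sinh Z\Bigr),
 \qquad Z=X+2\pi iY,\quad X+iY\in\Sigma.
\]
With $q(X)=\Phi(X)$, we have
\[
 q'(X)\asymp e^X,\qquad\Phi(X+i)=q(X)+i,\qquad
 \Phi(iY)=i\Bigl(Y+\frac{\sin2\pi Y}{4\pi}\Bigr).
\]
Thus $\Phi$ maps each side of $\Sigma$ homeomorphically onto itself, and it
is bi-Lipschitz on the vertical side. Its only critical point is interior.
Hence, near each boundary point, $\Phi$ is injective and sends interior
points of $\Sigma$ to interior points of $\Sigma$.

\begin{proof}[Proof of Proposition~\ref{prop:extension} in the entire case]
We first transfer the problem to the half-plane $X\geq0$. For $\xi\geq1$, we
use the map $\frac12\exp(\xi-1+i\pi(\eta-\frac12))$. We extend it by a fixed
bi-Lipschitz map of the square $[0,1]^2$ onto the right half of the disc of
radius $1/2$. The resulting homeomorphism is admissible, and $X\leq e^\xi$.

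Put $u(Y)=\tau(1+\log2Y)$ for $Y\geq1/2$. The prescribed boundary values are
now $u(Y)+i$ at $iY$ and $u(Y)$ at $-iY$. On $[-i/2,i/2]$, they give a
$C$-bi-Lipschitz parametrization of the lower, left, and upper sides of
$[0,\tau(1)]\times[0,1]$. For $k\geq1$, set
\[
 u_k=u(k-\tfrac12),\qquad s_k=u_{k+1}-u_k.
\]
Since $\log u'$ is $C$-Lipschitz, $u'\asymp s_k\asymp s_{k+1}$ on
$[k-\frac12,k+\frac12]$. Also, $s_k\leq2$ and $s_1\asymp u_1\asymp1$.

On the cell $k-\frac12\leq Y\leq k+\frac12$, define
\[
 F\bigl(\zeta+i(k-\tfrac12)\bigr)=u_k+i-is_k\Phi(\chi(\zeta)),
 \qquad\zeta\in\Sigma.
\]
Here $\chi$ is as in \eqref{eq:adjustment}, with $\chi_0(X)=X$ and
$\chi_1(X)=q^{-1}(s_{k+1}q(X)/s_k)$, and $\chi_*$ is determined by the
requirement $F(iY)=u(Y)+i$. On the line $Y=k-\frac12$, we obtain
\begin{equation}\label{eq:rays}
 F=u_k+i-is_kq(X),
\end{equation}
and for $k\geq2$ the cell below gives the same values. For $Y\leq-\frac12$,
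put $F(X+iY)=\overline{F(X-iY)}+i$.

On the middle cell $|Y|\leq\frac12$, we use
\[
 \Phi_0(X+iY)=-e^{-X-i\pi Y}-\tfrac12e^{X+i\pi Y}.
\]
Its boundary values are
\[
 \Phi_0(iY)=-\tfrac32\cos\pi Y+\tfrac i2\sin\pi Y,\qquad
 \Phi_0(X\pm\tfrac i2)=\pm i\bigl(\tfrac12-\widetilde q(X)\bigr),\qquad
 \widetilde q(X)=\tfrac12+\tfrac12e^X-e^{-X}.
\]
Again the only critical point is interior. Interior points near the vertical
side are mapped into the region between the half-ellipse $\Phi_0(iY)$ and
the imaginary axis. Let $\Phi_1$ be the homeomorphism of $\C$ that is the
identity on the right half-plane, stretches each ray from the origin
linearly, and maps this region onto $(-u_1,0)\times(-\frac12,\frac12)$. It
is $C$-bi-Lipschitz. Set
\[
 F=u_1+\tfrac i2+\Phi_1\circ\Phi_0\circ\chi.
\]
Here $\chi$ is the map \eqref{eq:adjustment}, translated to the middle cell,
with $\chi_0=\chi_1=\widetilde q^{\,-1}\circ(s_1q)$ and with $\chi_*$
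determined by the boundary values. This agrees with \eqref{eq:rays} for
$k=1$ and with its reflection.

The map $F$ is thus admissible. Near a point of the imaginary axis, it maps
each cell injectively into one of the rectangles $[0,u_1]\times[0,1]$ and
$[u_k,u_{k+1}]\times[0,1]$, with interior points going to interior points.
Adjacent cells go to different rectangles, and their common side goes to the
common side of these rectangles. This proves (i). Finally,
$\dist(F,Q)\leq Ce^X$, which gives (ii).
\end{proof}

In the meromorphic case, the cells run across the half-strip, and each has
at most one pole.

\begin{lemma}\label{lem:cell}
Let $R\geq1$ and $\ell=\log(8\pi R)$. There is an admissible map $\Phi_R^*$
on $[0,2\ell]\times[0,1]$ with the following properties.
\begin{enumerate}
\item It satisfies $\Phi_R^*(2\ell-X+iY)=R-\overline{\Phi_R^*(X+iY)}$.
\item The function $q_R(X)=\Phi_R^*(X)$ maps $[0,\ell]$ onto $[0,R/2]$, with
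$q_R'(X)\asymp e^X$, and $\Phi_R^*(X+i)=q_R(X)+i$.
\item Either $\Phi_R^*(X+iY)=RX/(2\ell)+iY$, or $\Phi_R^*=\Phi$ near the side
$X=0$. The former holds if $R\leq e^{2\pi}$.
\item It takes each value outside $[0,R]\times[0,1]$ at most once.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_0\geq\pi$ be a large absolute constant. If $R\leq e^{2X_0}$, we use
the affine map in (iii). Otherwise $\ell>X_0+1$. With $Z=X+2\pi iY$, put
\[
 W(Z)=\frac{Re^{Z-\ell}}{1+e^{Z-\ell}},
 \qquad
 \Phi_R^*=(1-\vartheta(X))\Phi+\vartheta(X)\bigl(iY+W(Z)\bigr)
 \quad(0\leq X\leq\ell),
\]
where $\vartheta$ is $0$ on $[0,X_0]$, is $1$ on $[X_0+1,\ell]$, and is
linear in between. The function $iY+W$ has the symmetry in (i). We may
therefore use (i) to define $\Phi_R^*$ for $X\geq\ell$.

For $X_0\leq X\leq X_0+1$, the difference $\Phi_R^*-e^Z/(8\pi)$ has first
derivatives of size at most $CX_0$, with $C$ independent of $X_0$. For
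$X_0+1\leq X\leq\ell$, we have $|W'(Z)|\geq e^X/(32\pi)$, while $iY$ has
bounded derivatives. In both ranges, $\Phi_R^*$ is thus a meromorphic
function of $Z$ plus a term whose derivatives are relatively small when
$X_0$ is large. Hence it is admissible. The same estimates and the formula
$W'(X)=e^X(1+e^{X-\ell})^{-2}/(8\pi)$ give (ii).

The only pole is at $\ell+i/2$, where $1/\Phi_R^*$ is a local
diffeomorphism. The boundary is mapped onto the boundary of
$[0,R]\times[0,1]$. The argument principle gives (iv).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extension} in the meromorphic case]
The function $\lambda=\log(e/\tau')$ is nondecreasing and $2\pi$-Lipschitz,
and $\lambda(0)=1$. Starting from $\xi_0=0$, define
\[
 \lambda_k=\lambda(\xi_k),\qquad
 \xi_{k+1}=\xi_k+\frac1{\lambda_k},\qquad
 R_k=\frac1{\tau(\xi_{k+1})-\tau(\xi_k)},\qquad
 \ell_k=\log(8\pi R_k).
\]
Then $\xi_k\to\infty$, $R_k\geq1$, and $R_k\asymp\lambda_ke^{\lambda_k}$.
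Consequently,
\[
 \ell_k\asymp\lambda_k,\qquad R_{k+1}\asymp R_k,\qquad
 |\ell_{k+1}-\ell_k|\leq C.
\]
Also, $R_0=1/\tau(1)\leq e^{2\pi}$.

On the cell $[\xi_k,\xi_{k+1}]\times[0,1]$, use the coordinates
$X=2\ell_k\eta$ and $Y=\lambda_k(\xi_{k+1}-\xi)$. This change of variables
preserves orientation and has bounded dilatation. Put
\[
 F=\tau(\xi_{k+1})+\frac i{R_k}\,\Phi_{R_k}^*(\chi(X+iY)).
\]
Here $\chi_1(X)=X$. The map $\chi_0$ is defined on $[0,\ell_k]$ by
\[
 q_{R_k}(\chi_0(X))=\frac{R_k}{R_{k+1}}\,
 q_{R_{k+1}}\Bigl(\frac{\ell_{k+1}}{\ell_k}X\Bigr),
\]
and on $[\ell_k,2\ell_k]$ by symmetry about $\ell_k$. Since
$\ell_{k+1}X/\ell_k=X+O(1)$, condition \eqref{eq:side-maps} holds. The map
$\chi_*$ is determined by $F(\xi)=\tau(\xi)$. It is $C$-bi-Lipschitz because
$\tau'$ varies by a bounded factor on the cell. The symmetry in
Lemma~\ref{lem:cell} then gives $F(\xi+i)=\tau(\xi)+i$.

On the segment $\xi=\xi_k$, both adjacent cells give
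$F=\tau(\xi_k)+iq_{R_k}(2\ell_k\eta)/R_k$. Thus $F$ is admissible. The first
cell uses the affine map, so it is mapped homeomorphically onto
$[0,\tau(1)]\times[0,1]$, with $F(i\eta)=i\eta$. Near a point of a
horizontal side of $\Sigma$, the $k$th cell is mapped injectively into
$[\tau(\xi_k),\tau(\xi_{k+1})]\times[0,1]$, and (i) follows as in the entire
case. Each value outside $Q$ is taken at most once in each cell. Since
$\int_{\xi_k}^{\xi_{k+1}}\lambda\geq1$, at most $1+\int_0^\xi\lambda$ cells
meet $[0,\xi]\times[0,1]$. This proves (iii).
\end{proof}

\section{Construction of the function}\label{sec:construction}

We now realize a given compact set of directions, with a bound for the
growth in terms of its gaps.

\begin{proposition}\label{prop:construction}
Let $K\subset\T$ be a compact set of length zero whose gaps have length at
most one. Let $\beta$ be a positive nonincreasing function on $[0,\infty)$
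such that
\begin{equation}\label{eq:beta}
 \int^\infty\beta(x)\,\Omega_K(\beta(x))\dd x<+\infty.
\end{equation}
Then there is a transcendental entire, respectively meromorphic, function
$f$ such that
\[
 \Psi(e^x,f)\leq Cx\,\Omega_K(\beta(x))\qquad\hbox{for all large }x,
\]
with an absolute constant $C$. This function has an inverse germ $\phi$ at
zero that continues along $[0,e^{i\theta})$ for every $e^{i\theta}\in K$,
and $\phi(te^{i\theta})\to\infty$ as $t\to1^-$.
\end{proposition}

\begin{proof}
We may assume that $1\in K$, and we identify the gaps with subintervals of
$[0,2\pi]$. Let $g_*$ be their greatest length. The function
\[
 \delta\,\omega(|J|/\delta)=\int\min\{|J|,\delta e^u\}\dd\sigma(u)
\]
increases strictly for $0<\delta\leq|J|$ and equals $|J|$ for
$\delta\geq|J|$. By dominated convergence, the sum
$\Lambda(\delta)=\delta\Omega_K(\delta)$ of these functions is a
homeomorphism of $(0,g_*]$ onto $(0,2\pi]$. It equals $2\pi$ for
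$\delta\geq g_*$.

We begin by choosing the speed at which the rays will be traversed. Let
$\kappa\geq1$ be an absolute constant, to be fixed later. Put $v_0(x)=1$ for
$x\leq0$ and
\[
 v_0(x)=\frac1{2\pi}\Lambda\bigl(\beta(\max\{x,x_0\}/\kappa)\bigr)
 \qquad(x>0).
\]
By \eqref{eq:beta} and monotonicity, we can choose $x_0$ so large that
$v_0<1$ on $(0,\infty)$ and $\int_0^\infty v_0\leq1$. Define
\[
 v(x)=\int_0^\infty v_0(x-s)e^{-s}\dd s,
 \qquad
 t(x)=-\int_x^\infty v(s)\dd s.
\]
Then $v=1$ on $(-\infty,0]$, $v_0\leq v\leq1$, and $v'=v_0-v\in[-v,0]$
almost everywhere. Hence $\int_0^\infty v\leq2$. The function $t$ increases
from $-\infty$ to $0$, and $t(0)\geq-2$.

Define $\delta(x)\in(0,g_*]$ by $\Lambda(\delta(x))=2\pi v(x)$. This
function is continuous and nonincreasing, it tends to zero, and
\begin{equation}\label{eq:delta-beta}
 \delta(x)\geq\beta(x/\kappa)\qquad(x\geq x_0).
\end{equation}
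For each gap $J$, put
\[
 \omega_J(x)=\omega\bigl(|J|/\delta(x)\bigr),\qquad
 p_J(x)=\delta(x)\omega_J(x),\qquad
 b_J=\max\{x:\delta(x)\geq|J|\}\geq0,
\]
and write $\Omega(x)=\Omega_K(\delta(x))=\sum_J\omega_J(x)$. We have
$p_J=|J|$ for $x\leq b_J$ and $\omega_J\geq1$ for $x\geq b_J$. In
particular, at most $\Omega(x)$ gaps satisfy $b_J\leq x$.

The functions $p_J$ are nonincreasing, and their sum is $2\pi v$. Therefore
every sum $\sum a_Jp_J$ with $0\leq a_J\leq1$ is Lipschitz, and
\begin{equation}\label{eq:partial-sums}
 \Bigl|\frac{\mathrm d}{\mathrm dx}\sum_Ja_Jp_J\Bigr|
 \leq2\pi|v'|\leq2\pi v\qquad\hbox{almost everywhere}.
\end{equation}
Set
\[
 y(x,\theta)=\frac1{v(x)}\sum_Jp_J(x)\frac{|J\cap[0,\theta]|}{|J|},
 \qquad0\leq\theta\leq2\pi.
\]
For fixed $x$, this is a piecewise linear homeomorphism of $[0,2\pi]$. Since
$K$ has length zero, its slope is $1/v(x)$ outside the finitely many gaps
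with $b_J<x$. By \eqref{eq:partial-sums}, $|y_x|\leq4\pi$. The formula
$z=e^{x+iy(x,\theta)}$ thus defines locally bi-Lipschitz coordinates
$(x,\theta)$ on $\C\setminus\{0\}$.

Let $U_J=\{x>b_J,\ \theta\in J\}$. These sets are disjoint and form a
locally finite family. Outside their union, define
\begin{equation}\label{eq:G-outside}
 G(z)=e^{t(x)+i\theta},\qquad G(0)=0.
\end{equation}
Then $G(z)=e^{t(0)}z$ in $\D$. Almost everywhere outside the sets $U_J$, the
derivative of $\log G$ with respect to $(x,y)$ is
\[
 v\begin{pmatrix}1&0\\-y_x&1\end{pmatrix},
\]
which has bounded dilatation.

For $J=(\alpha,\alpha+g)$, we map $\overline{U_J}$ onto $\Sigma$ by
\[
 \xi=\int_{b_J}^x\frac{v(s)}{p_J(s)}\dd s,\qquad\eta=\frac{\theta-\alpha}g.
\]
The derivative of $(x,y)$ with respect to $(\xi,\eta)$ is
\[
 \frac{p_J}v\begin{pmatrix}1&0\\y_x&1\end{pmatrix},
\]
so this map also has bounded dilatation. The bounded function
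$\tau(\xi)=(t(x)-t(b_J))/g$ satisfies $\tau'=p_J/g$, and
\eqref{eq:partial-sums} gives $|(\log\tau')'|=|p_J'|/v\leq2\pi$. Let $F_J$
be the map that Proposition~\ref{prop:extension} assigns to $\tau$.

Fix a diffeomorphism $\Theta$ of $\Chat$ that equals the exponential
function on $[-2,0]\times[0,1]$ and is the identity near infinity. Define
\[
 G=e^{i\alpha}\,\Theta\bigl(t(b_J)+gF_J(\xi+i\eta)\bigr)
 \qquad\hbox{in }U_J.
\]
The rectangle $t(b_J)+gQ=[t(b_J),0]\times[0,g]$ lies in
$[-2,0]\times[0,1]$. Hence the boundary values agree with
\eqref{eq:G-outside}, and $G$ is admissible in $\C$. The bound for its
dilatation does not depend on $\kappa$.

By the measurable Riemann mapping theorem \cite[Chapter~5]{AIM}, we have
$G=f\circ\psi$, where $f$ is meromorphic and $\psi$ is a quasiconformal
homeomorphism of $\C$ with $\psi(0)=0$ and the same dilatation bound. In the
entire case, $f$ has no poles. The H\"older continuity of quasiconformal
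maps \cite[Chapter~3]{AIM}, applied at infinity, gives an absolute constant
$\kappa$ such that
\begin{equation}\label{eq:holder}
 |\psi^{-1}(z)|\leq|z|^\kappa\qquad\hbox{for all large }|z|.
\end{equation}
This is the constant used above.

We next check the continuation. Outside the sets $U_J$, the map $G$ is
injective and omits the disjoint sets
\[
 V_J=\{e^{s+i\theta}:t(b_J)<s<0,\ \theta\in J\}.
\]
By Proposition~\ref{prop:extension}(i), it maps the part of $U_J$ near any
boundary point injectively into $V_J$. Thus $G$ is locally injective at
every point outside $\bigcup U_J$. For $e^{i\theta}\in K$, consider the
curve
\[
 x\longmapsto\psi\bigl(e^{x+iy(x,\theta)}\bigr),\qquad-\infty\leq x<\infty.
\]
It runs from $0$ to infinity and contains no critical point of $f$, and $f$
maps it homeomorphically onto $[0,e^{i\theta})$. The inverse germ with
$\phi(0)=0$ therefore has the required continuations. Since $f$ has more
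than one asymptotic value, it is transcendental.

It remains to estimate the growth. Outside the sets $U_J$, we have $|G|<1$.
The function $\Omega(x)\geq1$ is nondecreasing, and
\begin{equation}\label{eq:dxi}
 \frac v{p_J}=\frac\Omega{2\pi\omega_J}.
\end{equation}
In the entire case, this gives $\xi\leq x\Omega(x)$ in $U_J$. By
Proposition~\ref{prop:extension}(ii),
\[
 |G(z)|\leq C\exp\exp(x\Omega(x))\qquad(|z|\leq e^x,\ x\geq1).
\]
Together with \eqref{eq:holder} and \eqref{eq:delta-beta}, this yields
$\log\log M(e^x,f)\leq Cx\Omega(\kappa x)\leq Cx\Omega_K(\beta(x))$ for
large $x$.

In the meromorphic case, let $|w|=2$. Every solution of $G=w$ lies in some
$U_J$, where it corresponds to a fixed value of $F_J$ outside $Q$. For
$x\geq b_J$, we have $p_J\geq\delta$, so \eqref{eq:omega} gives
\[
 \log\frac e{\tau'}\leq\log\frac{e|J|}\delta\leq C\omega_J^2.
\]
By Proposition~\ref{prop:extension}(iii) and \eqref{eq:dxi}, the number of
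solutions in $|z|\leq e^x$, where $x\geq1$, is at most
\[
 \sum_{b_J\leq x}\Bigl(1+C\int_{b_J}^x\omega_J(s)\Omega(s)\dd s\Bigr)
 \leq Cx\Omega(x)^2.
\]
By \eqref{eq:holder} and \eqref{eq:delta-beta}, the equation $f=w$ has at
most $Cx\Omega_K(\beta(x))^2$ solutions in $|z|\leq e^x$ for large $x$. None
of them lies in a fixed neighborhood of the origin. Cartan's identity
\eqref{eq:cartan} now gives $T(e^x,f)\leq Cx^2\Omega_K(\beta(x))^2$ for
large $x$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:entire} and~\ref{thm:meromorphic}}
\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:entire} and~\ref{thm:meromorphic}]
In both theorems, the growth restriction is $\Psi(r,f)\leq\rho(r)\log r$ for
large $r$. It implies $\rho_f\leq\rho$ for large $r$. For the necessity, it
is therefore enough to verify the conditions for $\rho_f$.

Suppose that $\mathcal H^h(E(f,\phi))>0$. Being an $F_\sigma$ set,
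$E(f,\phi)$ has a compact subset of positive measure. By Frostman's lemma
\cite[Section~II]{Carleson}, this subset carries a probability measure with
$\mu(I)\leq Ch(|I|)$ for all arcs $I$. Since $h(2t)\leq2h(t)$, condition
\eqref{eq:correlation} holds. Proposition~\ref{prop:lower} shows that
$\rho_f$ satisfies \eqref{eq:gauge-test}.

Suppose that $\caplog E(f,\phi)>0$. Then a compact subset of $E(f,\phi)$
carries a probability measure $\mu$ of finite logarithmic energy. The
concave function
\[
 h(t)=t+\iint\min\Bigl\{1,\frac t{\dist(\zeta,\zeta')}\Bigr\}
 \dd\mu(\zeta)\dd\mu(\zeta'),\qquad0\leq t\leq1,
\]
defines a gauge for which \eqref{eq:correlation} holds. It is a Dini gauge
because the energy is finite. By Proposition~\ref{prop:lower} and
Lemma~\ref{lem:dini}, $\rho_f$ satisfies \eqref{eq:capacity-test}.

Conversely, suppose that $\rho$ satisfies \eqref{eq:gauge-test} with the
constant $c$. Put $\beta(x)=H^{-1}(c/\rho(e^x))$. This function is
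nonincreasing, and
\[
 \int^\infty\frac{\beta(x)}{H(\beta(x))}\dd x
 =\frac1c\int^\infty L_c(\rho(r))\frac{\dd r}r<+\infty.
\]
Since $t/H(t)$ is positive and nondecreasing, it follows that
$\beta(x)\to0$ and that $t/h(t)\leq t/H(t)\to0$ as $t\to0$. Let $C$ be the
absolute constant in Proposition~\ref{prop:construction}, and take the set
$K$ from Lemma~\ref{lem:cantor} with $\eps=c/C$. Then $\mathcal H^h(K)>0$,
and \eqref{eq:beta} holds. Proposition~\ref{prop:construction} provides a
function $f$ and a germ $\phi$ with the stated behavior along
$[0,e^{i\theta})$ for every $e^{i\theta}\in K$. In particular,
$K\subseteq E(f,\phi)$. For large $r$,
\[
 \Psi(r,f)\leq\frac{C\eps\log r}{H(\beta(\log r))}=\rho(r)\log r.
\]

Finally, if $\rho$ satisfies \eqref{eq:capacity-test}, we apply this
construction to the Dini gauge supplied by Lemma~\ref{lem:dini}. Then
$\caplog K>0$ by Lemma~\ref{lem:cantor}. Both theorems are proved.
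\end{proof}

\begin{remark}
For $h(t)=t$, we have $H=h$ and $L_c\equiv c$, so \eqref{eq:gauge-test}
fails for every $\rho$. This case of Theorem~\ref{thm:meromorphic} is
Gross's theorem itself. The contrast with asymptotic values appears already
for $\rho(r)=\log\log r$. By \cite{HinkkanenMiles}, an entire function of
this growth can have every value as an asymptotic value. By
Theorem~\ref{thm:entire}, the exceptional set of each of its inverse germs
nevertheless has capacity zero.
\end{remark}

\end{document}
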